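\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{subsection}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mof}{\text{\rm -mod}_{f}}
\newcommand{\mcf}{\text{\rm -mod}_{cf}}
\newcommand{\co}{\text{\rm co-}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sig}{\sigma}
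\newcommand{\bdy}{\partial}

\begin{document}

\title[Equivariant-constructible duality]
{Equivariant-constructible duality for toric varieties:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braden and Lunts constructed a functor from mixed equivariant sheaves
on an affine toric variety to mixed unipotent sheaves on the dual
variety, and stated that it is a Koszul equivalence. We give a short
proof of three of the four Koszul axioms and of a corrected form of the
fourth. The fourth axiom as stated is false, already for the variety of
$2\times 3$ matrices of rank at most one. We find a necessary and
sufficient condition for the full statement, and verify it for cones
over simple polytopes.
\end{abstract}

\subjclass{14M25; 16S37, 55N33}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{axioms}
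The ring of polynomial functions on the Lie algebra $V$ of a complex
torus $T$ occurs twice in topology. It is the equivariant cohomology of
a point, and it acts by logarithms of monodromy on unipotent local
systems on the dual torus $T^\vee$. Braden and Lunts \cite{BL} carried
this coincidence over to the toric varieties $X$ and $X^\vee$ of a
pointed rational cone $\sig$ of dimension $n=\dim T$ and its dual
$\sig^\vee$. They defined a functor
\[K\colon D^b(\cA\mof)\to D^b(LC_\cF(X^\vee))\]
from a model of mixed equivariant sheaves on $X$ to mixed sheaves on
$X^\vee$ with unipotent monodromy. Each side has a twist $\la1\ra$ and a
perverse $t$-structure. The hearts $P(\cA)$ and $P_\cF(X^\vee)$ have
simple objects $\cL^\tau$ and $L_{\tau^\bot}$ of weight zero, indexed by
the faces $\tau$ of $\sig$. All definitions are recalled below.

Their main theorem \cite[Theorem 7.1.2]{BL} says that $K$ is a
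\emph{Koszul equivalence}.\footnote{References to \cite{BL} are to the
arXiv version of September 2004. We have not compared it with the
printed version.} This means that the hearts are categories $R\mof$ and
$R^\vee\mcf$ of finitely generated and of cofinite graded modules, that
each side is the bounded derived category of its heart, and that
\begin{enumerate}
\item[(K1)] $K$ is a triangulated equivalence;
\item[(K2)] $K(\cM\la1\ra)=(K\cM)\la-1\ra[1]$;
\item[(K3)] $K\cL^\tau$ is the injective hull of $L_{\tau^\bot}$;
\item[(K4)] $K^{-1}L_{\tau^\bot}$ is the projective cover of $\cL^\tau$.
\end{enumerate}

\subsection{}
This statement cannot be proved at full strength, because (K4) is false
for some cones. The following holds for all of them.

\begin{thm}\label{A}
The functor $K$ satisfies {\rm(K1)}, {\rm(K2)} and {\rm(K3)}. Moreover:
\begin{enumerate}
\item[(i)] Let $R^\vee$ be opposite to the graded endomorphism ring of
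$\bigoplus K\cL^\tau$. There is an equivalence
$D^b(LC_\cF(X^\vee))\simeq D^b(R^\vee\mcf)$ which identifies
$P_\cF(X^\vee)$ with $R^\vee\mcf$ and preserves twists and weights.
\item[(ii)] The object $K^{-1}L_{\tau^\bot}$ lies in perverse degrees
$\le0$, and its zeroth perverse cohomology $\cP_\tau$ is the projective
cover of $\cL^\tau$. If $R$ is opposite to the graded endomorphism ring
of $\bigoplus\cP_\tau$, then $P(\cA)\simeq R\mof$.
\end{enumerate}
\end{thm}

We can say exactly when the rest of the statement holds. Let $E^\vee$ be
the graded endomorphism ring of the sum of the combinatorial
intersection cohomology sheaves $\cL^\alpha$ on the \emph{dual} cone. It
is a module over $A^\vee=\Sym V$.

\begin{thm}\label{B}
The following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is a Koszul equivalence.
\item[(b)] The inclusion of $P(\cA)$ extends to an equivalence
$D^b(P(\cA))\simeq D^b(\cA\mof)$.
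\item[(c)] Every $K^{-1}L_{\tau^\bot}$ is perverse; that is, {\rm(K4)}
holds.
\item[(d)] The ring $R^\vee$ is Koszul.
\item[(e)] $E^\vee$ is a free $A^\vee$-module.
\end{enumerate}
\end{thm}

\begin{thm}\label{C}
These conditions hold if $\sig$ is the cone over a simple polytope, and
hence whenever $n\le3$. They fail if $n=4$ and $\sig$ has more facets
than rays. In particular they fail when $X$ is the variety of
$2\times3$ matrices of rank at most one.
\end{thm}

\subsection{}
The error in \cite{BL} is in Proposition 5.7.1, which asserts that
$\Ext^i$ between simple perverse sheaves of weight zero has weight $i$,
and from which (K4) is deduced in Theorem 7.4.1. Its proof uses a
spectral sequence built from Ext groups on the individual orbits, and
infers from the purity of stalks and costalks that these groups are
pure. But they involve the cohomology of the orbit, and $H^1$ of a torus
has weight two. The impure terms cancel in small examples, but not
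always. The counterexample is a Hilbert series calculation, which we
carry out in two different ways in \S\ref{counter} and \S\ref{check}.

\subsection{Method and earlier work}
The proof of Theorem \ref{A} treats $\cL=\bigoplus\cL^\tau$ as a tilting
object. A single filtration identifies $D^b(\cA\mof)$ with a derived
category of modules, and two degree estimates show that $K$ carries the
standard $t$-structure there to the perverse one. Injectives, weights
and projectives are then read off from the modules. This replaces the
two-step resolutions of \cite[\S\S6.3--6.5]{BL}, the inductions on
support in \S7.3, the purity argument of \S8.1 (resolution of
singularities, decomposition theorem, Bia\l ynicki-Birula cells), and
the construction of the weight filtration in \S8.2. The one deep input
is the degree bound for $\cL^\tau$, which \cite{BL} quotes as well.

No result of \cite{BL} is assumed. The definitions are theirs, and so
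are the arguments for (K1) and Proposition \ref{dictionary}, which we
include in condensed form. The tilting method goes back to Happel and
Ringel \cite{Ha,Ri}; see \cite{BBM} for perverse sheaves and \cite{AR}
for linear complexes. Condition (e) comes from the duality between
symmetric and exterior algebras \cite{BGG,GKM}. A functor like the one
we use for it is announced in a remark in \cite[\S5.7]{BL}, and a
relative appears in Braden's earlier toric Koszul duality \cite{Br1}.
That duality concerns different categories, and our example says nothing
against it. We do not discuss the functors of \cite{BL} which forget the
grading, since they do not enter the statement in \S\ref{axioms}.

\subsection{}
Sections \ref{conventions} and \ref{sheaves} fix notation and describe
the two categories. Section \ref{pure} contains the tilting argument,
and Section \ref{functor} proves Theorem \ref{A}. The criterion and the
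counterexample are in Section \ref{obstruction}. Three arguments are
postponed to Section \ref{deferred}; only the first of them is needed
for Theorem \ref{A}.

\section{Homological conventions}\label{conventions}

\subsection{Graded modules}
We work over $\C$. Put $M\{k\}_i=M_{i+k}$ and
$\hom(M,N)=\bigoplus_k\Hom(M,N\{k\})$, and define $\ext$ likewise. The
graded dual of $M$ is $M^*$. A module is \emph{cofinite} if it is the
graded dual of a finitely generated one. On modules over a graded ring
the twist is $\la1\ra=\{1\}$, and the weight filtration is
$W_jM=\bigoplus_{i\ge-j}M_i$.

Call a Noetherian algebra $E=\bigoplus_{k\ge0}E_k$ \emph{positive} if
$E_0$ is a finite product of copies of $\C$. Its global dimension is the
projective dimension of $E_0$. The $i$th term of the minimal projective
resolution of $E_0$ is generated in degrees $\ge i$. The algebra is
\emph{Koszul} if this term is generated in degree $i$ for all $i$, that
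is, if $\Ext^i(E_0,E_0\{-w\})=0$ for $w\ne i$. This holds for $E$ if and
only if it holds for $E^{opp}$ \cite[\S2]{BGS}.

\subsection{D\'evissage}\label{devissage}
A triangulated functor is fully faithful if it is bijective on
$\Hom(M,N[i])$ for all $i$, all $M$ in one set of generators and all $N$
in another. It is then an equivalence if its image contains a set of
generators. When listing generators we leave out the shifts $\{k\}$.

\subsection{Cellular complexes}\label{cellular}
Orient the faces of $\sig$. Given objects $G_\tau$ and compatible maps
$G_\tau\to G_\rho$ for $\rho\le\tau$, the \emph{cellular complex} has
$G_\tau$ in degree $-\dim\tau$ and the usual signed differential. If the
diagram is constant on an interval $[\rho,\tau]$ with $\rho\ne\tau$ and
zero elsewhere, the complex is acyclic, being the augmented chain
complex of a nonempty polytope.

\section{Sheaves and co-sheaves on a cone}\label{sheaves}

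\subsection{The two module categories}\label{modules}
For a face $\tau$ of $\sig$, let $V_\tau\subset V$ be its complex span
and put $c(\tau)=n-\dim\tau$. Let $A_\tau=\Sym V_\tau^*$, with linear
functions in degree $2$. The zero face is denoted $o$.

An object of $\cA\mof$, or \emph{$\cA$-module}, consists of finitely
generated graded $A_\tau$-modules $\cM_\tau$ (its stalks) and compatible
$A_\tau$-linear maps $\cM_\tau\to\cM_\rho$ for $\rho\le\tau$. Let
$\cA_{\{\tau\}}$ have the single nonzero stalk $A_\tau$ at $\tau$. Let
$\cA_{[\tau]}$ have stalk $A_\rho$ at each $\rho\le\tau$ and zero
elsewhere. It is projective, since $\hom(\cA_{[\tau]},\cM)=\cM_\tau$.

Every $\cA$-module has a filtration whose quotients are its stalks, each
placed at one face. By Hilbert's syzygy theorem the $\cA_{\{\tau\}}$
therefore generate $D^b(\cA\mof)$. By induction on $\tau$, so do the
$\cA_{[\tau]}$. Thus every object is isomorphic to a bounded complex of
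projectives.

The graded duals of $\cA$-modules form the category $\co\cA\mcf$. Its
objects consist of cofinite $A_\tau$-modules $S_\tau$ and compatible
$A_\tau$-linear maps $S_\rho\to S_\tau$ for $\rho\le\tau$. The
$\cA_{[\tau]}^*$ are injective and generate its bounded derived
category, where
\begin{equation}\label{stalk}
\hom(S,\cA^*_{[\tau]}[i])=H^{-i}(S_\tau)^*.
\end{equation}

\subsection{Mixed sheaves on $X^\vee$}
The face $\tau^\bot=\sig^\vee\cap V_\tau^\bot$ of $\sig^\vee$ gives an
orbit $O_{\tau^\bot}\subset X^\vee$ of dimension $\dim\tau$, with a
distinguished point and with $\pi_1(O_{\tau^\bot})\otimes\C=V_\tau^*$.
Let $\cF\colon X^\vee\to X^\vee$ extend the squaring map of $T^\vee$.

An object of $LC_\cF(X^\vee)$ is a sheaf $S$, locally constant on
orbits, with an isomorphism $\theta\colon\cF^{-1}S\to S$. On the stalk
$S_\tau$ at each distinguished point, the monodromy must be locally
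unipotent with finite-dimensional invariants, and $\theta$ must be
diagonalizable with eigenvalues in $2^{\Z/2}$. The twist $\la1\ra$
multiplies $\theta$ by $2^{1/2}$.

\begin{prop}\label{dictionary}
Taking stalks gives an equivalence $LC_\cF(X^\vee)\simeq\co\cA\mcf$,
under which $\la1\ra=\{1\}$.
\end{prop}

The proof is in \S\ref{proof dictionary}. From now on we identify the
two categories.

\subsection{Perverse sheaves on $X^\vee$}\label{perverse}
Restriction to $O_{\tau^\bot}$ is $j_\tau^*S=S_\tau$, and $j_\tau^!$ is
the right derived functor of
$S\mapsto\ker(S_\tau\to\bigoplus_{\xi>\tau}S_\xi)$. The perverse
$t$-structure is the glued $t$-structure \cite[\S1.4]{BBD} given by
\begin{align*}
{}^pD^{\le0}&=\{S\mid H^i(j_\tau^*S)=0
  \text{ for all $\tau$ and all } i>-\dim\tau\},\\
{}^pD^{\ge0}&=\{S\mid H^i(j_\tau^!S)=0
  \text{ for all $\tau$ and all } i<-\dim\tau\}.
\end{align*}
Let $L_{\tau^\bot}$ be the intermediate extension of
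$\C[\dim\tau]\{-\dim\tau\}$ from $O_{\tau^\bot}$. By the same reference
it is simple, and it is the unique extension supported on the faces
$\rho\le\tau$ such that, for $\rho<\tau$, the cohomology of $j_\rho^*$
lies in degrees $<-\dim\rho$ and that of $j_\rho^!$ in degrees
$>-\dim\rho$.

\section{Pure sheaves}\label{pure}

\subsection{A filtration}
For an $\cA$-module $\cN$ put
$\cN(\bdy\tau)=\varprojlim_{\rho<\tau}\cN_\rho$. The \emph{costalk}
$\cN(\tau,\bdy\tau)$ is the kernel of $\cN_\tau\to\cN(\bdy\tau)$. If all
these maps are onto, $\cN$ is \emph{flabby}; every $\cN_\tau\to\cN_\rho$
is then onto, as one sees by extending one face at a time. A module is
\emph{locally free} if each $\cN_\tau$ is free over $A_\tau$, and
\emph{pure} if it is flabby and locally free. For an $A_\tau$-module
$G$, let $i_{\tau*}G$ have stalk $G$ at the faces containing $\tau$ and
zero elsewhere.

\begin{lemma}\label{filtration}
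A flabby module $\cN$ has a filtration by flabby submodules with
quotients $i_{\tau*}\cN(\tau,\bdy\tau)$, one for each face. Hence
$R\hom(\cM,\cN)$ is an iterated extension of the complexes
$R\hom_{A_\tau}(\cM_\tau,\cN(\tau,\bdy\tau))$. In particular
$\ext^i(\cM,\cN)=0$ for $i>0$ if $\cM$ is locally free.
\end{lemma}

\begin{proof}
Take $\tau$ minimal with $\cN_\tau\ne0$. Then
$\cN_\tau=\cN(\tau,\bdy\tau)$, and $\cN\to i_{\tau*}\cN_\tau$ is onto.
For $\xi\ne\tau$, an element of $\cN_\xi$ lies in the kernel as soon as
its restriction to $\bdy\xi$ does. So the kernel is flabby, has the same
costalks away from $\tau$, and has smaller support. Induction gives the
filtration. The rest follows because $\cM\mapsto\cM_\tau$ and
$i_{\tau*}$ are exact adjoint functors.
\end{proof}

\subsection{Intersection cohomology sheaves}
We quote the following from \cite{BBFK,BrLu,Ka}; see
\cite[\S2]{Br2} for a survey.

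\begin{thm}\label{IC}
For each face $\rho$ there is a pure module $\cL^\rho$, supported on the
faces containing $\rho$, and every pure module is a finite sum of shifts
of these. The stalk and the costalk of $\cL^\rho$ at $\tau\ge\rho$ are
free $A_\tau$-modules whose generators are counted, by degree, by
\[t^{-c(\tau)}p_{\rho\tau}(t^{-1})\quad\text{and}\quad
t^{-c(\tau)}p_{\rho\tau}(t)\]
respectively. Here $p_{\rho\rho}=1$, and $p_{\rho\tau}\in t\Z[t]$ for
$\rho<\tau$. Explicitly $p_{\rho\tau}=t^dg(t^{-2})$, where
$d=\dim\tau-\dim\rho$ and $g$ is the toric $g$-polynomial of the
interval $[\rho,\tau]$.
\end{thm}

The count for costalks is equivalent to the more familiar one for
stalks, by Lemma \ref{filtration}, M\"obius inversion and the recursion
defining $g$. The explicit values are needed only for Theorem \ref{C}.

Put $p_{\rho\tau}=0$ if $\rho\not\le\tau$. By Lemma \ref{filtration},
the Hilbert series of $\hom(\cL^\rho,\cL^\xi)$ is
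\begin{equation}\label{Hilbert}
H_{\rho\xi}=\sum_\tau
\frac{p_{\rho\tau}\,p_{\xi\tau}}{(1-t^2)^{\dim\tau}}
\ \in\ \delta_{\rho\xi}+t\Z[[t]].
\end{equation}

\subsection{Tilting}
Let $\cL=\bigoplus\cL^\tau$ and $E=\hom(\cL,\cL)$. This algebra is
finite over $A_\sig$, so \eqref{Hilbert} shows that it is positive, and
that the projections $e_\tau$ onto the $\cL^\tau$ form a basis of $E_0$.
Let $\C_\tau$ be the simple quotient of $Ee_\tau$.

\begin{prop}\label{tilting}
$D^b(\cA\mof)$ is the homotopy category of bounded complexes of pure
modules. Applying $\hom(-,\cL)$ to such complexes gives an
anti-equivalence
\[\Psi\colon D^b(\cA\mof)\to D^b(E\mof),\qquad
H^i(\Psi\cM)=\hom(\cM,\cL[i]).\]
It sends locally free $\cA$-modules to modules placed in degree zero.
\end{prop}

\begin{proof}
By Lemma \ref{filtration} there are no higher extensions between pure
modules. Also $\cL^\tau$ is filtered by one shift of $\cA_{\{\tau\}}$
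and shifts of $\cA_{\{\xi\}}$ with $\xi>\tau$, so the $\cL^\tau$
generate, by descending induction. D\'evissage gives the first claim.
Thus $\Psi$ is an anti-equivalence onto the perfect complexes of
$E$-modules. The last claim is Lemma \ref{filtration} again.

It remains to show that each $\C_\tau$ is perfect, so that $E$ has
finite global dimension. Let $\cM$ have stalk $\C$ at $\tau$ and zero
elsewhere. By the lemma,
\[e_\rho H^i(\Psi\cM)=\ext^i_{A_\tau}(\C,\cL^\rho(\tau,\bdy\tau)).\]
This vanishes for $i\ne\dim\tau$, and for $i=\dim\tau$ its dimension is
the rank of the costalk. So the perfect complex $\Psi\cM$ is a shifted
module of finite length. Up to twists, its composition factors are
$\C_\tau$, once, and various $\C_\rho$ with $\rho<\tau$. Induction on
$\tau$ finishes the proof.
\end{proof}

\subsection{Perverse $\cA$-modules}\label{linear}
On $D^b(\cA\mof)$ the twist is $\la1\ra=[1]\{-1\}$. In a complex of pure
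modules, give a summand $\cL^\tau\{k\}$ of the $i$th term the
\emph{perverse degree} $i-k$. The perverse $t$-structure consists of the
objects represented by complexes in perverse degrees $\le0$,
respectively $\ge0$.

That this is a $t$-structure follows from the positivity of $E$
(compare \cite[\S5]{AR}). There are no nonzero chain maps from perverse
degrees $\le0$ to perverse degrees $\ge1$. After removing contractible
summands a complex becomes \emph{minimal}, meaning that each component
of the differential increases $k$; the minimal complex is unique up to
isomorphism. Its summands of perverse degree $\le0$ form a subcomplex,
which gives the truncation.

The heart $P(\cA)$ consists of the \emph{linear} complexes, whose $i$th
term is a sum of modules $\cL^\tau\{i\}$. There are no nonzero
homotopies between these. Kernels and cokernels are formed termwise, in
the semisimple category of sums of the $\cL^\tau\{i\}$. So every object
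has finite length, and the simple objects are the $\cL^\tau\la j\ra$.
The weight filtration $W_j$ is given by the terms with $i\ge-j$.

\section{The duality functor}\label{functor}

\subsection{Definition}
For a locally free $\cA$-module $\cM$, let $\kappa\cM$ be the cellular
complex of the diagram
\[\tau\mapsto\cA^*_{[\tau]}\otimes_{A_\tau}\cM_\tau\]
in $\co\cA\mcf$. This construction is exact on locally free modules. Its
left derived functor, again written $\kappa$, can therefore be computed
on any bounded complex of them. The functor of Braden and Lunts is
$K=\kappa\{-n\}$. It commutes with $[1]$ and $\{1\}$, which is (K2).

The terms of $\kappa\cM$ are injective, and $j_\tau^!\cA^*_{[\xi]}$ is
$A_\tau^*$ for $\xi=\tau$ and zero otherwise. Hence for a bounded
complex $\cM$ of locally free modules
\begin{equation}\label{costalk}
j_\tau^!\kappa\cM=A_\tau^*\otimes_{A_\tau}\cM_\tau[\dim\tau].
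\end{equation}

\subsection{Proof of Theorem \ref{A}, part I: $K$ is an equivalence}
We have
\[\kappa\cA_{\{\tau\}}=\cA^*_{[\tau]}[\dim\tau],\qquad
\kappa\cA_{[\tau]}\cong\cA^*_{\{\tau\}}[\dim\tau].\]
The second formula holds because the stalk of $\kappa\cA_{[\tau]}$ at
$\rho$ is the cellular complex of $[\rho,\tau]$ with coefficients in
$A_\rho^*$. By \eqref{stalk}, both sides of the $A_\sig$-linear map
\[\hom(\cA_{[\tau]},\cA_{\{\rho\}}[i])\to
\hom(\kappa\cA_{[\tau]},\kappa\cA_{\{\rho\}}[i])\]
vanish unless $\rho=\tau$ and $i=0$, when both are $A_\tau$. The
generator $\cA_{[\tau]}\to\cA_{\{\tau\}}$ goes to a map which is an
isomorphism on the stalk at $\tau$, hence to a generator. Now
\S\ref{devissage} gives (K1).

\subsection{Proof of Theorem \ref{A}, part II: injectives}
The two degree estimates are as follows.

\begin{lemma}\label{estimates}
If $\Psi\cM$ has cohomology only in degrees $\le0$, then
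$K\cM\in{}^pD^{\ge0}$. If it has cohomology only in degrees $\ge0$, then
$K\cM\in{}^pD^{\le0}$.
\end{lemma}

\begin{proof}
In the first case $\Psi\cM$ has a finite projective resolution in
degrees $\le0$. So $\cM$ is represented by pure modules in degrees
$\ge0$, and \eqref{costalk} applies. In the second case, part I and
\eqref{stalk} give
\[H^{-\dim\tau-i}(j_\tau^*\kappa\cM)^*
=\hom(\cM,\cA_{\{\tau\}}[i])
=\hom(\Psi\cA_{\{\tau\}},(\Psi\cM)[i]).\]
This vanishes for $i<0$, because $\Psi\cA_{\{\tau\}}$ is a module.
\end{proof}

By (K1) we have $R^\vee=E^{opp}$, and $S\mapsto(\Psi K^{-1}S)^*$ is an
equivalence $D^b(LC_\cF(X^\vee))\to D^b(R^\vee\mcf)$ commuting with
$\{1\}$. The lemma says that its inverse is $t$-exact. As each half of a
$t$-structure determines the other by orthogonality, the two
$t$-structures correspond. In particular $K$ takes locally free modules
to perverse sheaves.

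The object $K\cL^\tau$ corresponds to $(Ee_\tau)^*$, the injective hull
of a simple module of degree zero. To identify this simple module, note
that $\cA_{\{\tau\}}\{c(\tau)\}$ is a submodule of $\cL^\tau$ with
locally free quotient. So its image
$\cA^*_{[\tau]}[\dim\tau]\{-\dim\tau\}$ under $K$ is a perverse
subobject of $K\cL^\tau$. By \eqref{stalk} it receives a nonzero map
from the simple object $L_{\tau^\bot}$. This proves (K3).

The weight filtration on modules now gives a functorial filtration on
perverse sheaves, zero for $j\ll0$, whose $j$th quotient is a finite sum
of objects $L_{\tau^\bot}\la j\ra$. This is the property that defines
the weight filtration on $P_\cF(X^\vee)$, so (i) is proved.

\subsection{Proof of Theorem \ref{A}, part III: projectives}
\label{projectives}
Put $\cQ_\tau=K^{-1}L_{\tau^\bot}$, so that $\Psi\cQ_\tau=\C_\tau$. A
summand $Ee_\rho\{-k\}$ in the $i$th term of the minimal resolution of
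$\C_\tau$ corresponds to a summand $\cL^\rho\{k\}$ in the $i$th term of
the minimal complex of $\cQ_\tau$. As $k\ge i$, the object $\cQ_\tau$
lies in perverse degrees $\le0$. It is perverse exactly when $k=i$
throughout.

By (i), (K2) and (K3), the space
$\Hom(\cQ_\tau,\cL^\rho\la j\ra[m])$ is $\C$ if $\rho=\tau$ and $j=m=0$,
and zero otherwise. Induction on length gives
\begin{equation}\label{vanishing}
\Hom(\cQ_\tau,\cB[m])=0\quad\text{for }\cB\in P(\cA),\ m\ne0.
\end{equation}
Let $\cP_\tau={}^pH^0\cQ_\tau$. On $P(\cA)$ we have
$\Hom(\cP_\tau,-)=\Hom(\cQ_\tau,-)$, and this functor is exact by
\eqref{vanishing}. Its values on simple objects show that $\cP_\tau$ is
the projective cover of $\cL^\tau$.

Finally, $\cP=\bigoplus\cP_\tau$ is a bounded linear complex in degrees
$\ge0$ with zeroth term $\cL$. So
$R=(\bigoplus_j\Hom(\cP,\cP\la j\ra))^{opp}$ is positive and
finite-dimensional, and graded Morita theory gives $P(\cA)\simeq R\mof$.
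\qed

\section{The obstruction to Koszulity}\label{obstruction}

\subsection{Extensions between simple objects}
Sections \ref{sheaves} and \ref{pure} apply also to $\sig^\vee$. We
write $\alpha,\beta,\dots$ for its faces, and $\cA^\vee$,
$A^\vee_\alpha$, $\cL^\alpha$, $E^\vee$ for the resulting objects. Thus
$A^\vee_{\tau^\bot}=\Sym(V/V_\tau)$ is a quotient of $A^\vee=\Sym V$.
The next statement replaces \cite[Proposition 5.7.1]{BL}, and is proved
in \S\ref{proof Tor}.

\begin{prop}\label{Tor}
For faces $\alpha,\beta$ of $\sig^\vee$ and integers $i,w$,
\[\Hom(L_\alpha,L_\beta\{-w\}[i])\cong
\Tor^{A^\vee}_{w-i}(\hom(\cL^\alpha,\cL^\beta),\C)_w.\]
\end{prop}

\subsection{Proof of Theorem \ref{B}}
The first paragraph of \S\ref{projectives} shows that (c) and (d) are
equivalent. By Theorem \ref{A}(i) and Proposition \ref{Tor}, (d) says
that $\Tor_p^{A^\vee}(E^\vee,\C)=0$ for $p>0$, which is (e).

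By definition (a) implies (b). If (b) holds, then $\cP_\tau$ satisfies
\eqref{vanishing} too. So $\cQ_\tau\to\cP_\tau$ induces bijections on
$\Hom(-,\cB[m])$ for all $\cB\in P(\cA)$ and all $m$, and is an
isomorphism. This is (c).

Suppose that (c) holds. Exact sequences of linear complexes split
termwise, so taking total complexes defines a functor
$D^b(P(\cA))\to D^b(\cA\mof)$. The resulting maps
\[\Ext^m_{P(\cA)}(\cB',\cB)\to\Hom(\cB',\cB[m])\]
are bijective for $m\le0$. For $m>0$ and $\cB'$ projective, both sides
vanish by \eqref{vanishing}. Dimension shifting in $\cB'$ shows that
they are always bijective, and \S\ref{devissage} gives (b). Together
with Theorem \ref{A}, conditions (b) and (c) amount to (a). \qed

\subsection{Proof of Theorem \ref{C}}\label{counter}
If $\sig$ is the cone over a simple polytope, then all proper faces of
$\sig^\vee$ are simplicial. So the positive statement follows from the
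next result, proved in \S\ref{proof simple}.

\begin{prop}\label{simple}
If all proper faces of $\sig^\vee$ are simplicial, then $E^\vee$ is free
over $A^\vee$.
\end{prop}

For the negative statement, let $\sig^\vee$ be the cone over a
three-dimensional polytope with $v$ vertices, $e$ edges and $f$ facets,
and let the facet $F$ have $r_F$ vertices. The hypothesis on $\sig$ says
that $v>f$. Put $q=t^2$. A cone $\beta$ of dimension $d\le4$ with $r$
rays has $g(q)=1+(r-d)q$, so $p_{o\beta}^2=q^{d-2}(q+r-d)^2$. By
\eqref{Hilbert}, the direct summand $\hom(\cL^o,\cL^o)$ of $E^\vee$ has
Hilbert series $h(q)/(1-q)^4$, where
\begin{multline*}
h(q)=(1-q)^4+vq(1-q)^3+eq^2(1-q)^2\\
+\sum_Fq(q+r_F-3)^2(1-q)+q^2(q+v-4)^2.
\end{multline*}
If $E^\vee$ were free, $h$ would have nonnegative coefficients. But
$\sum r_F=2e$ and $e=v+f-2$, so the coefficient of $q^3$ is
\[-4+3v-2e+(7f-4e)+2(v-4)=f-v<0.\]

The $2\times3$ matrices of rank at most one have coordinate ring
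$\C[x_iy_j]$, with $i\le2$ and $j\le3$. Here $\sig^\vee$ is the cone
over a triangular prism, so $v=6$, $f=5$, and
\begin{equation}\label{prism}
h(q)=1+5q+4q^2-q^3.
\end{equation}
This completes the proof. \qed

\subsection{A second computation}\label{check}
The last example can also be verified on $\sig$ itself, without
Proposition \ref{Tor}. Taking Hilbert series in the minimal resolution
of the $E$-module $\C_\sig$ gives
\[\sum_{i,w}(-1)^it^w\dim\Ext^i_E(\C_\sig,\C_\sig\{-w\})
=(H^{-1})_{\sig\sig}.\]
By \eqref{Hilbert} the right side is
$\sum_\tau u_\tau^2(1-t^2)^{\dim\tau}$, where $u$ solves the triangular
system $\sum_\tau p_{\rho\tau}u_\tau=\delta_{\rho\sig}$.

Now $\sig$ is the cone over a triangular bipyramid. For $\rho\le\tau$ we
have $p_{\rho\tau}=t^{\dim\tau-\dim\rho}$, except that
$p_{o\sig}=t^4+t^2$ and that $p_{\rho\sig}=t^3+t$ for the three
equatorial rays. The solution is
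\[\begin{array}{c|cccccc}
\dim\tau&4&3&2&1\ \text{(apex)}&1\ \text{(equator)}&0\\ \hline
\text{number of faces}&1&6&9&2&3&1\\
u_\tau&1&-t&t^2&-t^3&-t^3-t&t^4+2t^2
\end{array}\]
and the sum is $1+5t^2+4t^4-t^6$. Therefore
$\Ext^i_E(\C_\sig,\C_\sig\{-6\})\ne0$ for some odd $i$, and $E$ is not
Koszul. The agreement with \eqref{prism} reflects Stanley's inversion
formula for the $g$-polynomials of dual polytopes \cite{St}.

\section{Remaining proofs}\label{deferred}

\subsection{Proof of Proposition \ref{dictionary}}
\label{proof dictionary}
Let $U\subset X^\vee$ be an open union of orbits. We first show, by
induction on the number of orbits, that a sheaf on $U$ which is locally
constant on orbits amounts to representations $S_\tau$ of the groups
$\pi_1(O_{\tau^\bot})$ with compatible equivariant maps
$S_\rho\to S_\tau$ for $\rho\le\tau$.

Let $O=O_{\rho^\bot}$ be closed in $U$, and let $i$ and $j$ be the
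inclusions of $O$ and $U\setminus O$. A sheaf on $U$ amounts to a sheaf
$G$ on $O$, a sheaf $G'$ on $U\setminus O$, and a map $G\to i^*j_*G'$.
The orbits $O_{\tau^\bot}$ with $\tau\ge\rho$ form an open neighborhood
$O\times Z$ of $O$, and a subgroup $\R_{>0}\subset T^\vee$ contracts $Z$
to a point $z$. Let $p\colon O\times(Z\setminus z)\to O$ be the
canonical projection.

If $G'$ is locally constant on orbits, it is constant along the flow
lines. Its sections over $W\times(Z\setminus z)$, for $W\subset O$ open,
are then unchanged when $Z$ is shrunk to a conical neighborhood of $z$.
So $i^*j_*G'=p_*G'$, and the gluing map amounts to a map $p^{-1}G\to G'$
on $O\times(Z\setminus z)$. The canonical projections are compatible
with each other and with distinguished points, so $p^{-1}G$ corresponds
to the constant diagram with value $S_\rho$. This completes the
induction.

The projections also commute with $\cF$. Hence $\theta$ amounts to
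compatible automorphisms of the $S_\tau$ with
$\theta\gamma^2=\gamma\theta$ for $\gamma\in\pi_1(O_{\tau^\bot})$. Give
the eigenspace of $2^{-k/2}$ degree $k$. For locally unipotent $\gamma$,
the relation says that $\frac1{2\pi i}\log\gamma$ has degree $2$. These
logarithms make $S_\tau$ a graded $A_\tau$-module on which $V_\tau^*$
acts locally nilpotently with finite-dimensional common kernel, that is,
a cofinite module. Exponentiation reverses the construction. \qed

\subsection{Proof of Proposition \ref{Tor}}\label{proof Tor}
Choose dual bases $v_a$ of $V$ and $x_a$ of $V^*$. On $\Lambda V$, let
$\epsilon_a$ be multiplication by $v_a$ and $\iota_a$ contraction with
$x_a$. For an $\cA^\vee$-module $\cN$ put
\[(\Phi\cN)_\tau=\cN_{\tau^\bot}\otimes\Lambda V\otimes A_\tau^*,\qquad
d=\sum_a(v_a\otimes\iota_a\otimes1+1\otimes\epsilon_a\otimes x_a).\]
Then $d^2=\sum v_a\otimes1\otimes x_a=0$, because $V_\tau$ kills the
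first factor and $V_\tau^\bot$ kills the third. Give
$(\cN_{\tau^\bot})_k\otimes\Lambda^pV\otimes(A_\tau^*)_l$ cohomological
degree $k+p$ and internal degree $l-k-2p$. The restriction maps of $\cN$
and the inclusions $A_\rho^*\subset A_\tau^*$ make $\Phi\cN$ a bounded
below complex in $\co\cA\mcf$. The functor $\Phi$ is exact, and
\begin{equation}\label{Phi}
\Phi(i_{\tau^\bot*}G)=G\otimes\Lambda V\otimes\cA^*_{[\tau]}.
\end{equation}
By Lemma \ref{filtration}, $\Phi\cN$ is a complex of injectives when
$\cN$ is flabby.

\smallskip\noindent
\emph{Step 1: $\Phi\cL^\alpha\cong L_\alpha$.}
For a free $A^\vee_{\tau^\bot}$-module $G$, let
$J(G)=G\otimes\Lambda V\otimes A_\tau^*$ with differential $d$, and let
$\bar G\subset G$ be the span of a homogeneous basis. A splitting
$V=V'\oplus V_\tau$ writes $J(G)$ as the tensor product of the Koszul
complex $G\otimes\Lambda V'$ and the dual Koszul complex
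$\Lambda V_\tau\otimes A_\tau^*$. Hence
$\bar G\otimes1\otimes1\to J(G)$ is a quasi-isomorphism. A generator of
degree $k$ contributes $\C[-k]\{k\}$.

For pure $\cN$ we have $j_\tau^*\Phi\cN=J(\cN_{\tau^\bot})$ and
$j_\tau^!\Phi\cN=J(\cN(\tau^\bot,\bdy\tau^\bot))$. In particular
$\Phi\cN$ has bounded cohomology. Since $c(\tau^\bot)=\dim\tau$, the
degree bounds of Theorem \ref{IC} become the conditions of
\S\ref{perverse} which characterize $L_\alpha$.

\smallskip\noindent
\emph{Step 2: morphisms.}
Let $\cM$ and $\cN$ be pure. Give $\hom(\cM,\cN)\otimes\Lambda V$ the
Koszul differential $\sum v_a\otimes\iota_a$, and define
\[\mu\colon\hom(\cM,\cN)\otimes\Lambda V\to
\hom^\bullet(\Phi\cM,\Phi\cN)\]
as follows. For $\phi$ of degree $k$, let $\mu(\phi\otimes\omega)$ act
on the term of cohomological degree $m$ by
$(-1)^{km}\phi\otimes(\omega\wedge-)\otimes1$. This is a chain map,
because the supercommutator of $\omega\wedge-$ with $\epsilon_a$ is zero
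and $[\iota_a,\omega\wedge-]=(\iota_a\omega)\wedge-$.

We claim that $\mu$ is a quasi-isomorphism. It is natural in $\cN$, and
both sides are exact on short exact sequences of flabby modules. So by
Lemma \ref{filtration} we may replace $\cN$ by $i_{\tau^\bot*}G$ with
$G$ free. Put $F=\cM_{\tau^\bot}$. By \eqref{Phi} the map becomes
\[\hom(F,G)\otimes\Lambda V\to\hom^\bullet_{A_\tau}(J(F),J(G)).\]
As $J(G)$ is a bounded below complex of injectives, restriction to
$\bar F$ is a quasi-isomorphism from the right side to
\[\hom^\bullet_{A_\tau}(\bar F,J(G))
=\hom_\C(\bar F,G)\otimes\Lambda V.\]
Its composite with $\mu$ is, up to signs, the isomorphism given by
restricting a map $F\to G$ to $\bar F$. This proves the claim.

Take $\cM=\cL^\alpha$ and $\cN=\cL^\beta$. The source of $\mu$ computes
Tor, and by Step 1 the target computes morphisms from $L_\alpha$ to
shifts of $L_\beta$. If $\phi$ has degree $k$ and
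$\omega\in\Lambda^pV$, then $\mu(\phi\otimes\omega)$ has cohomological
degree $i=k+p$ and lowers the internal degree by $w=k+2p$. Thus $p=w-i$,
as required. \qed

\subsection{Proof of Proposition \ref{simple}}\label{proof simple}
Let $\cA^\vee_{\ge\alpha}$ have stalk $A^\vee_\beta$ at each
$\beta\ge\alpha$ and zero elsewhere. The following lemma holds for any
cone. It is a dual form of the restriction theorem of \cite{BM}, and its
proof combines the depth argument of \cite{BBFK,BrLu} with the usual
proof of Weisner's theorem on M\"obius functions.

\begin{lemma}\label{free}
If $\cN$ is pure, then $\hom(\cA^\vee_{\ge\alpha},\cN)$ is free over
$A^\vee$.
\end{lemma}

\begin{proof}
Let $C(\cN)$ be the cellular complex formed from the stalks $\cN_\delta$
with $\delta\vee\alpha=\sig^\vee$, where $\vee$ is the join in the face
lattice. Shift it so that $\cN_\delta$ is in degree $c(\delta)$. Its
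$H^0$ consists of the elements of $\cN_{\sig^\vee}$ vanishing on all
facets which do not contain $\alpha$. Every face not containing $\alpha$
lies in such a facet, so $H^0=\hom(\cA^\vee_{\ge\alpha},\cN)$.

We claim that the higher cohomology vanishes. By Lemma \ref{filtration}
it suffices to treat $i_{\beta*}G$. If $\alpha\le\beta$, the complex is
concentrated in degree zero. Otherwise, for $\gamma\ge\alpha\vee\beta$
let $C_\gamma$ be the cellular complex, with coefficients in $G$, of the
faces $\delta\ge\beta$ with $\delta\vee\alpha=\gamma$. The complex of
the interval $[\beta,\gamma]$ is acyclic by \S\ref{cellular}, and it is
filtered by the $C_{\gamma'}$ with
$\alpha\vee\beta\le\gamma'\le\gamma$. By induction every $C_\gamma$ is
acyclic, and the case $\gamma=\sig^\vee$ is the claim.

The term $C^i(\cN)$ has projective dimension at most $i$ over $A^\vee$.
By the claim and descending induction, so does its submodule of
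cocycles. Hence $H^0$ is free.
\end{proof}

Now suppose that the proper faces of $\sig^\vee$ are simplicial. Lift
the generator of $\cL^\alpha_\alpha$ to a homogeneous element of
$\cL^\alpha_{\sig^\vee}$. This gives a map
$\cA^\vee_{\ge\alpha}\{c(\alpha)\}\to\cL^\alpha$. At each face
$\beta\ge\alpha$ the element is part of a basis, since it restricts to a
generator at $\alpha$. For $\beta\ne\sig^\vee$ the stalk has rank one,
since $g=1$ for simplicial cones. So the map is injective, and its
cokernel is a sum of shifts of $\cA^\vee_{\ge\sig^\vee}$. By Lemmas
\ref{filtration} and \ref{free}, $\hom(\cL^\alpha,\cN)$ is an extension
of free $A^\vee$-modules for every pure $\cN$. Thus $E^\vee$ is free.
\qed

\end{document}
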